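\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pres}[2]{\langle #1\mid #2\rangle}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tor}{Tor}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title[Cubic relations and the Droms theorem]{Cubic relations and the Droms theorem for restricted Lie algebras in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a quadratic restricted Lie algebra in characteristic two is Bloch-Kato as soon as none of its standard subalgebras has a minimal relation of degree three. In particular, the weak and strong Bloch-Kato properties always agree. We then extend the twisted Droms theorem to graphs with arbitrary edge weights and torsion vertices. The extension holds for all such graphs over every field other than $\F_2$. Over $\F_2$ it holds for reduced graphs and fails in general. Finally, we determine all the ways in which the Bloch-Kato property can depend on the ground field.
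\end{abstract}
\maketitle

\section{Introduction}

A graded restricted Lie algebra is \emph{standard} if it is generated by finitely many elements of degree $1$. It is \emph{weakly Bloch-Kato} if its standard subalgebras are all quadratic, and \emph{Bloch-Kato} if they are all Koszul. These notions are modelled on the cohomology of maximal pro-$p$ Galois groups \cite{kurosh}. The second is dual to Conca's universal Koszulity \cite{conca}, which Min\'a\v c, Palaisti, Pasini and T\^an conjectured to hold in Galois cohomology \cite{MPPT}.

Away from characteristic two, Blumer \cite{koszul} showed by means of HNN-extensions that the two notions agree (see also \cite{BQ}). In characteristic two the necessary decompositions need not exist. The equivalence is proved in \cite[Thm.~1.5]{B} for two families defined by graphs, the twisted right-angled Artin (T-RAAG) and the extended right-angled (ERA) Lie algebras. The introduction of that paper states, without an example, that it fails in general. We show that it always holds, and that one degree decides it.

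\begin{thm}\label{A}
For a standard restricted Lie algebra $\mf g$ over a field of characteristic two, the following are equivalent:
\begin{enumerate}
\item $\mf g$ is quadratic, and no standard subalgebra of $\mf g$ has a minimal relation of degree $3$.
\item $\mf g$ is weakly Bloch-Kato.
\item $\mf g$ is Bloch-Kato.
\item The cohomology ring of $\mf g$ is universally Koszul.
\end{enumerate}
\end{thm}

The equivalence of (3) and (4) is \cite[Thm.~2.2]{B}. The new ingredient is Proposition~\ref{colon}, which sharpens the colon ideal criterion of \cite{conca,MPPT}. It shows that universal Koszulity of any quadratic algebra, over any field, depends only on the multiplication in degrees at most $3$.

Droms \cite{droms} characterized the right-angled Artin groups whose finitely generated subgroups are again of that kind. Versions for monomial algebras and ordinary Lie algebras are due to Conca \cite{monomial}, Cassella and Quadrelli \cite{CQ}, and Blumer \cite{kurosh}. The main results of \cite{B}, Theorems 1.2--1.4, treat T-RAAG and ERA Lie algebras. The link between T-RAAG Lie algebras and the corresponding groups has since been established in \cite{LMW}.

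We consider all \emph{graph Lie algebras}
\[
\mf g(\Gamma)=\pres{\mathcal V}{t^{[2]}\ (t\in T),\quad [v,w]+\om_{vw}v^{[2]}+\om_{wv}w^{[2]}\ (vw\in E)}.
\]
Here $(\mathcal V,E)$ is a finite simple graph, $T\subseteq\mathcal V$, and the weights $\om_{vw}$ are arbitrary elements of the ground field $k$. We call $\Gamma$ \emph{reduced} if the algebra of no single edge is a free product; this is automatic for T-RAAG and ERA Lie algebras. An algebra is \emph{elementary} if it is built from Demu\v skin algebras on two generators by free products and two kinds of cones (Definition~\ref{elem}).

\begin{thm}\label{B}
Let $\Gamma$ be a weighted graph over a field $k$ of characteristic two. Suppose that $k\neq\F_2$ or that $\Gamma$ is reduced. Then the following are equivalent:
\begin{enumerate}
\item $\mf g(\Gamma)$ satisfies the conditions of Theorem~\ref{A}.
\item Every standard subalgebra of $\mf g(\Gamma)$ is a graph Lie algebra.
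\item $\mf g(\Gamma)$ is elementary.
\item $\mf g(\Gamma)\simeq\mf g(\Gamma')$ for a weighted Droms graph $\Gamma'$ (Definition~\ref{wd}).
\end{enumerate}
If $\Gamma$ is reduced, they hold if and only if $\Gamma$ itself is a weighted Droms graph.
\end{thm}

The hypothesis cannot be removed. Over $\F_2$, every finite graph containing a cycle has a weighted subdivision that satisfies (1) but not (2) (Proposition~\ref{subdiv}). We do not classify the non-reduced Bloch-Kato graphs over $\F_2$; for them we have only the finite test given by Theorem~\ref{A}.

The T-RAAG Lie algebra of a certain triangle is Bloch-Kato over $\F_2$ and over no larger field \cite[\S5.2]{B}. Our last result describes every such dependence on the field.

\begin{thm}\label{C}
Let $k$ be a field of characteristic two, and let $\mathcal C$ be a class of field extensions of $k$. The following are equivalent:
\begin{enumerate}
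\item There is a quadratic restricted Lie $k$-algebra $\mf g$ such that $\mathcal C$ consists of the fields $K$ for which $\mf g\otimes K$ is Bloch-Kato.
\item There is a $k$-scheme $X$ of finite type such that $\mathcal C$ consists of the fields $K$ with $X(K)=\emptyset$.
\end{enumerate}
In (1), one can take $\mf g$ to be Koszul of cohomological dimension $2$.
\end{thm}

\section{Restricted Lie algebras of characteristic two}

Except in \S\ref{s:colon}, the field $k$ has characteristic two. Generating spaces are finite-dimensional. We write $y^2$ for $y^{[2]}$, and $\gen{y_1,\dots,y_n}$ for a linear span.

\subsection{Relations as tensors}
The degree-$2$ part of the free restricted Lie algebra on $V$ is the space of symmetric tensors in $V\otimes V$, with $y^2=y\otimes y$ and $[y,z]=y\otimes z+z\otimes y$. A space $R$ of such tensors defines a quadratic algebra $\mf g=\pres VR$. Its restricted envelope is $u(\mf g)=T(V)/(R)$, and the quadratic dual $A=T(V^*)/(R^\perp)$ is commutative. For a subspace $W\subseteq V$, put
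\[
R_W=R\cap(W\otimes W),\qquad R_W^{(3)}=(R_W\otimes W)\cap(W\otimes R_W),\qquad \mf g_W=\pres W{R_W}.
\]
Thus $\mf g_W$ is the quadratic cover of the subalgebra generated by $W$. That subalgebra has no minimal relation of degree $3$ exactly when $\mf g_W\to\mf g$ is injective in degree $3$. The dual algebra of $\mf g_W$ is $A_W=A/AW^\perp$, whose components of degrees $2$ and $3$ are dual to $R_W$ and $R_W^{(3)}$. The tensors in $R_W^{(3)}$ are symmetric.

For $x\in V^*$, let $\iota_x$ be contraction with $x$ in the first factor. The \textbf{support} of $r\in R$ is $\{\iota_xr:x\in V^*\}$. It is the smallest $W$ with $r\in R_W$, and its dimension is the \textbf{rank} of $r$. From the definitions,
\begin{equation}\label{incl}
\iota_xR_W^{(3)}\subseteq R_H,\qquad\text{where }H=\iota_xR_W.
\end{equation}
In a free product $\pres{V'\oplus V''}{R'\oplus R''}$, the support of $r'+r''$ is the sum of the two supports. Hence
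\begin{equation}\label{kur}
R_W=R'_{W\cap V'}\oplus R''_{W\cap V''}.
\end{equation}

Let $\mf k$ be the free algebra on one generator, and let $\mf t=\pres{t}{t^2}$. A \textbf{torsion vector} is a non-zero $p\in V$ with $p^2=0$. A plane $W$ is \textbf{Demu\v skin} if $R_W$ is spanned by one tensor of rank $2$, and then we also call $\mf g_W$ Demu\v skin. Such a plane contains no torsion vector. Moreover $(\mf g_W)_3=0$: bracketing the relation with a basis $v,w$ gives a non-singular linear system for $[v^2,w]$ and $[w^2,v]$.

\subsection{Colon ideals}\label{s:colon}
Here $A$ is any quadratic algebra over any field $k$. A left ideal is \textbf{linear} if it is generated in degree $1$, and we write $I:x=\{a:ax\in I\}$. The algebra is universally Koszul if all linear ideals have linear resolutions. By \cite{conca} and \cite[Prop.~20]{MPPT}, this holds if and only if $I:x$ is linear for every linear $I$ and every $x\in A_1\setminus I$.

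\begin{prop}\label{colon}
Suppose that $I:x$ has no minimal generator of degree $2$ whenever $I$ is linear and $x\in A_1\setminus I$. Then $A$ is universally Koszul.
\end{prop}
\begin{proof}
Write $T_{i,j}(M)=\tor^A_{i,j}(k,M)$. Given $I$ and $x$, put $J=I+Ax$ and $C=I:x$. The sequence $0\to(A/C)(-1)\to A/I\to A/J\to0$ yields, for $j\geq2$, an exact sequence
\begin{equation}\label{les}
T_{2,j-1}(A/C)\to T_{2,j}(A/I)\to T_{2,j}(A/J)\to T_{1,j-1}(A/C)\to0.
\end{equation}
The last term counts the minimal generators of $C$ of degree $j-1$. It therefore suffices to prove, by induction on $j\geq3$, that $T_{2,j}(A/I)=0$ for all linear $I$.

For $j=3$, the middle map of \eqref{les} is always surjective, by hypothesis. The assertion follows by climbing from the zero ideal to $I$, one generator at a time.

Let $j\geq4$. By induction and \eqref{les}, $C$ has no minimal generators in degrees $2,\dots,j-2$. So $N=C/AC_1$ is concentrated in degrees $\geq j-1$, and $T_{1,j-1}(N)=0$. In the exact sequence
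\[
T_{2,j-1}(A/AC_1)\to T_{2,j-1}(A/C)\to T_{1,j-1}(N)
\]
the first term also vanishes, by induction. Hence the middle map of \eqref{les} is always injective. Climbing from $I$ to the augmentation ideal, we embed $T_{2,j}(A/I)$ into $T_{2,j}(k)$. This is zero because $A$ is quadratic.
\end{proof}

\subsection{The cubic criterion}
We prove Theorem~\ref{A} together with the following test.

\begin{prop}\label{test}
A quadratic algebra $\mf g=\pres VR$ is Bloch-Kato if and only if
\begin{equation}\tag{$\star$}
R_H=\iota_xR_W^{(3)}\quad\text{for all }W\subseteq V\text{ and }x\in W^*,\text{ where }H=\iota_xR_W.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{A} and Proposition~\ref{test}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear, and (3)$\Leftrightarrow$(4) is \cite[Thm.~2.2]{B}.

$(\star)\Rightarrow$(4). Let $0\neq x\in W^*$. The annihilator of $x$ in $A_W$ has degree-$1$ part $H^\perp$. It has no minimal generator of degree $2$ exactly when multiplication by $x$ embeds $(A_H)_2$ into $(A_W)_3$. The transpose of this map is $\iota_x:R_W^{(3)}\to R_H$. So $A$ is universally Koszul by Proposition~\ref{colon}. In particular it is Koszul, and hence it is the cohomology ring of $\mf g$.

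(1)$\Rightarrow(\star)$. We may assume $x\neq0$. Put $W'=\ker x$, and choose $t\in W$ with $x(t)=1$. The map $\mf g_{W'}\to\mf g_W$ is injective in degrees $\leq3$. By the Poincar\'e-Birkhoff-Witt theorem, so is $u(\mf g_{W'})\to u(\mf g_W)$.

Let $s:H\to R_W$ be a linear section of $\iota_x$, and let $r\in R_H$. Put
\[
\alpha=(s\otimes1)r\in R_W\otimes W,\qquad \beta=(1\otimes s)r\in W\otimes R_W,\qquad r'=r+s(\iota_xr).
\]
As $\iota_xr'=0$, we have $r'\in R_{W'}$. The contractions of $\alpha$ with $x$ in its three factors are $r,r,s(\iota_xr)$. Those of $\beta$ are $s(\iota_xr),r,r$. Thus all three contractions of
\[
\gamma=\alpha+\beta+r'\otimes t+t\otimes r'
\]
vanish, that is, $\gamma\in W'^{\otimes3}$. Since $\gamma$ is zero in $u(\mf g_W)$, it is zero in $u(\mf g_{W'})$. So $\gamma=\alpha'+\beta'$ with $\alpha'\in R_{W'}\otimes W'$ and $\beta'\in W'\otimes R_{W'}$. Then
\[
\Omega=\alpha+r'\otimes t+\alpha'=\beta+t\otimes r'+\beta'
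\]
lies in $R_W^{(3)}$, and $\iota_x\Omega=r$.
\end{proof}

\subsection{Three obstructions}
In this subsection $\mf g=\pres VR$ is Bloch-Kato, so every $\mf g_W$ is a Bloch-Kato subalgebra. The first two lemmas abstract computations made in the examples of \cite[\S\S5, 7]{B}.

\begin{lem}\label{two}
Let $b,y\in V$ be independent, with $b^2\neq0$ and $[b^2,y]=0$. Then $R_{\gen{b,y}}$ contains a tensor of rank $2$. If moreover $y^2=0$ or $y^2\notin\gen{b^2,[b,y]}$, then $[b,y]\in kb^2$.
\end{lem}
\begin{proof}
If there is no such tensor, then $R_{\gen{b,y}}\subseteq kp^2$ for some $p\notin kb$ in the plane. But then $[b^2,y]$ is a non-zero multiple of $bbp+pbb$, which is non-zero in $u(\mf g_{\gen{b,y}})$. Under either extra hypothesis, a relation of rank $2$ must involve $[b,y]$, and it expresses $[b,y]$ as a multiple of $b^2$.
\end{proof}

\begin{lem}\label{path}
Let $a,b,c\in V$ be independent, with $b^2\neq0$ and $R_{\gen{a,b,c}}=R_{\gen{a,b}}+R_{\gen{b,c}}$. Suppose that each of $a,c$ either spans a Demu\v skin plane with $b$, or is a torsion vector commuting with $b$. Then $[a,b],[c,b]\in kb^2$, and neither $a$ nor $c$ is torsion.
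\end{lem}
\begin{proof}
The element $b^2$ commutes with $a$ and $c$. Modulo $kb^2$, the degree-$2$ part of $\mf g_{\gen{a,b,c}}$ is the direct sum of those of $\mf g_{\gen{a,b}}$ and $\mf g_{\gen{b,c}}$ and of the line $k[a,c]$. Since $(a+c)^2$ has a component on this line, Lemma~\ref{two} gives $[b,a+c]\in kb^2$. The first assertion follows.

Suppose that $a$ is torsion. Then $(a+b)^2=b^2$, so $\gen{a+b,c}$ supports a relation of rank $2$. It cannot involve $[a+b,c]$, and so $c^2\in k^\times b^2$. Thus $c$ is not torsion, while $\gen{b,c}$ supports two independent relations. This contradicts the hypothesis. The case of $c$ is symmetric.
\end{proof}

A torsion vector $p$ is \textbf{isolated} if it commutes with no element of $V\setminus kp$.

\begin{lem}\label{iso}
If $p$ is isolated and $x(p)=0$, then $p\notin\iota_xR$.
\end{lem}
\begin{proof}
Let $P=p^\perp\subseteq A_1$, and choose $\tau\in A_1$ with $\tau(p)=1$. The symmetric tensors killed by $P\otimes P$ form the space $kp^2+[p,V]$, which meets $R$ in $kp^2$. So $P^2$ is the annihilator of $p^2$ in $A_2=R^*$, and $\tau P\subseteq P^2$. By the determinant trick there is a matrix $M$ with entries in $P$ such that $f=\det(\tau\,\mathrm{Id}+M)$ annihilates $P$.

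Evaluation at $p$ is a homomorphism $A\to k$, and $f(p)=1$. Since $fx=0$ and the annihilator of $x\neq0$ is linear, there is $\ell\in A_1$ with $\ell x=0$ and $\ell(p)\neq0$. This form vanishes on $\iota_xR$.
\end{proof}

\section{Graphs}

A \textbf{weighted graph} $\Gamma=(\mathcal V,E,T,\om)$ consists of a finite simple graph $(\mathcal V,E)$, a set $T\subseteq\mathcal V$, and a weight $\om_{vw}\in k$ for each ordered pair of adjacent vertices. We set $\om_{vw}=0$ when $v\in T$, which does not change $\mf g(\Gamma)$. The T-RAAG Lie algebras have $T=\emptyset$, weight $\om_{vw}=1$ on each arrow $v\to w$, and all other weights zero. The ERA Lie algebras have $\om=0$.

An edge is \textbf{soft} if its ends can be named $v,w$ so that either
\begin{itemize}
\item $v,w\notin T$ and $\om_{vw}\om_{wv}=1$, or
\item $v\in T$, $w\notin T$ and $\om_{wv}\neq0$.
\end{itemize}
The graph is \textbf{reduced} if it has no soft edge. An edge with no end in $T$ that is not soft is called \textbf{Demu\v skin}.

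\begin{defin}\label{wd}
A \textbf{weighted Droms graph} is a reduced weighted graph satisfying the following conditions.
\begin{enumerate}
\item[(D1)] It has no induced path $P_4$ or cycle $C_4$ on four vertices.
\item[(D2)] If $u,v,w$ is an induced path and $v\notin T$, then $u,w\notin T$ and $\om_{uv}=\om_{wv}=0$.
\item[(D3)] In a triangle disjoint from $T$, either all weights vanish, or $k=\F_2$ and the vertices can be named so that the non-zero weights are exactly $\om_{uv}$ and $\om_{wv}$.
\end{enumerate}
\end{defin}

We use two classical facts. A connected graph satisfying (D1) has a \textbf{central} vertex, that is, one adjacent to all the others \cite{wolk}. A non-empty graph with no induced cycle of length $\geq4$ has a vertex whose neighbours are pairwise adjacent \cite{dirac}.

\section{Graph Lie algebras}

\subsection{Presentations}
Write $\mf g(\Gamma)=\pres VR$, where $V$ has basis $\mathcal V$, and put $r_{vw}=[v,w]+\om_{vw}v^2+\om_{wv}w^2$. The degree-$2$ part of $\mf g(\Gamma)$ has a basis formed by the $v^2$ with $v\notin T$ and the brackets of non-adjacent vertices. If $W$ is spanned by an induced subgraph $\Lambda$, then $\mf g(\Gamma)_W=\mf g(\Lambda)$. So the Bloch-Kato property passes to induced subgraphs. We have
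\begin{equation}\label{contr}
\iota_xr_{vw}=\bigl(x(w)+\om_{vw}x(v)\bigr)v+\bigl(x(v)+\om_{wv}x(w)\bigr)w.
\end{equation}
For $\Omega\in R^{(3)}_V$, the coefficient $\Omega_{uvw}$ vanishes whenever two of its indices are distinct and non-adjacent.

A Demu\v skin edge spans a Demu\v skin plane. If $vw$ is soft and $w\notin T$, then $p_{vw}=w+\om_{wv}^{-1}v$ is a torsion vector, and $r_{vw}$ may be replaced by $p_{vw}^2$ in the presentation. The algebra of that edge is then a free product. The remaining edges have an end in $T$, and their ends commute.

\subsection{Elementary algebras}
For $\mf g=\pres VR$ and $\theta\in V^*$, the \textbf{cone} of $\mf g$ is
\[
\nabla_\theta\mf g=\pres{V,z}{R,\ [z,y]+\theta(y)z^2\ (y\in V)}.
\]
It is the semidirect product $\mf k\rtimes\mf g$ in which $y$ acts as $\theta(y)\delta$, where $\delta$ is the square-zero derivation $z\mapsto z^2$. The cone is \textbf{admissible} if, in $A$,
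\[
\theta^2=0\qquad\text{and}\qquad\xi^2=\theta\xi\quad\text{for all }\xi\in V^*.
\]
In that case $V$ has no torsion vector, as one sees by evaluating these identities at such a vector.

\begin{defin}\label{elem}
The \textbf{elementary} algebras form the smallest class that contains $0$ and the two-generator Demu\v skin algebras, and is closed under isomorphisms, free products, direct products with $\mf t$, and admissible cones.
\end{defin}

In particular $\mf t$ and $\mf k=\nabla_00$ are elementary. The argument for cones below follows \cite[Lem.~2.6 and \S5.1]{B}.

\begin{prop}\label{closed}
An elementary algebra is Bloch-Kato, and its standard subalgebras are elementary. It is the graph Lie algebra of a reduced graph.
\end{prop}
\begin{proof}
We argue by induction on the construction. In a Demu\v skin algebra the spaces $H$ in $(\star)$ have dimension $\leq1$, so $R_H=0$ and $(\star)$ holds. Its proper standard subalgebras are then $0$ and $\mf k$. By \eqref{kur}, condition $(\star)$ passes to free products, and each $\mf g_W$ is then a free product of subalgebras of the factors and a free algebra.

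Now consider $\mf t\times\mf g$ or an admissible cone $\nabla_\theta\mf g$, with new generator $z$. For $\xi\in V^*$, the substitution $y\mapsto y+\xi(y)z$, $z\mapsto z$ fixes the relations involving $z$. It sends $r\in R$ to
\[
r+[z,\iota_\xi r]+\xi^2(r)z^2.
\]
This vanishes in $\mf t\times\mf g$, and in the cone it equals $(\theta\xi+\xi^2)(r)z^2=0$. So the substitution is an automorphism. Up to such automorphisms, every subspace of $V\oplus kz$ is $W$ or $W\oplus kz$ with $W\subseteq V$. It generates $\mf g_W$, or $\mf t\times\mf g_W$, or an admissible cone over $\mf g_W$. These are elementary, hence quadratic, and Theorem~\ref{A} applies.

Finally, a Demu\v skin relation involves $[v,w]$ in a suitable basis, so it is given by a Demu\v skin edge. The three operations correspond to taking a disjoint union or adding a central vertex, and they create no soft edge.
\end{proof}

\section{Subalgebras of graph Lie algebras}

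\subsection{Reduced graphs}
The first lemma does not assume that $\Gamma$ is reduced.

\begin{lem}\label{tri}
Let $\mf g(\Gamma)$ be Bloch-Kato, let $uw$ be a Demu\v skin edge, and let $v$ be adjacent to $u$ and $w$. Then
\begin{equation}\label{det}
\om_{uv}(\lambda+\om_{wu})=\om_{wv}(1+\lambda\om_{uw})\qquad\text{for all }\lambda\in k^\times.
\end{equation}
If $k\neq\F_2$, then $\om_{uv}=\om_{wv}=0$, and the triangle has no soft edge.
\end{lem}
\begin{proof}
Let $\mf g$ be the algebra of the triangle. We have $[u^2,w]=[w^2,u]=0$. For $y\in\{u,w\}$, bracketing $r_{vy}$ with $y$ and $v$ gives $[y^2,v]=\om_{vy}[v^2,y]$ and $[v^2,y]=\om_{yv}[y^2,v]$. So $\mf g_3$ is spanned by $[v^2,u]$ and $[v^2,w]$, and the Jacobi identity for $u,v,w$ reads
\[
(\om_{uw}\om_{vu}+\om_{vw})[v^2,u]+(\om_{wu}\om_{vw}+\om_{vu})[v^2,w]=0.
\]
As $\om_{uw}\om_{wu}\neq1$, both coefficients vanish only if $\om_{vu}=\om_{vw}=0$, and then $\mf g_3=0$. Hence $\dim\mf g_3\leq1$ in all cases.

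Put $y=u+\lambda w$. Then $y^2$ and $[v,y]$ are dependent modulo $kv^2$. For $v\notin T$ this holds because $\mf g_{\gen{v,y}}$ cannot be free. For $v\in T$ we have $\mf g_3=0$, and Lemma~\ref{two} gives $[v,y]\in ky^2$. Now \eqref{det} follows from
\[
y^2=(1+\lambda\om_{uw})u^2+\lambda(\lambda+\om_{wu})w^2,\qquad [v,y]\equiv\om_{uv}u^2+\lambda\om_{wv}w^2.
\]
If $k\neq\F_2$, comparing coefficients gives $\om_{uv}=\om_{uw}\om_{wv}$ and $\om_{wv}=\om_{wu}\om_{uv}$, so both vanish.
\end{proof}

\begin{prop}\label{red}
Let $\Gamma$ be reduced. If $\mf g(\Gamma)$ is Bloch-Kato, then $\Gamma$ is a weighted Droms graph. If $\Gamma$ is a weighted Droms graph, then $\mf g(\Gamma)$ is elementary.
\end{prop}
\begin{proof}
Let $\mf g(\Gamma)$ be Bloch-Kato. Condition (D2) is Lemma~\ref{path}.

For (D1), let $a,b,c,d$ be a path with $ac,bd\notin E$. By (D2) and reducedness, $\om_{ab}=\om_{dc}=0$. For $x=a^*+d^*$, formula \eqref{contr} gives $b,c\in\iota_xR$. By $(\star)$ we have $r_{bc}=\iota_x\Omega$, so $1=\Omega_{abc}+\Omega_{dbc}=0$, which is absurd.

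For $k\neq\F_2$, condition (D3) follows by applying Lemma~\ref{tri} to each edge of the triangle. For $k=\F_2$, write $u\to v$ when $\om_{uv}=1$. If $u\to v$ and $w\not\to u$, then \eqref{det} gives $w\to v$ and $u\not\to w$, as in (D3). The only other triangle with an arrow is the cycle $u\to v\to w\to u$. There $p=u+v+w$ is torsion and commutes with $u^2$, while $[u,p]=u^2+w^2$. This contradicts Lemma~\ref{two}.

Conversely, let $\Gamma$ be a weighted Droms graph. We argue by induction on its size, and may assume that it is connected. A central vertex in $T$ splits off a direct factor $\mf t$. If there is none, then there is a central vertex $z\notin T$, and (D2) forces $T=\emptyset$. The cases of one or two vertices are clear, so assume that there are at least three.

We can choose $z$ so that $\om_{vz}=0$ for all $v$. Indeed, if $\om_{z'z}\neq0$, then $z'$ is central by (D2), and $\om_{vz'}=0$ for all $v$ by (D3). Thus $\mf g(\Gamma)=\nabla_\theta\mf g(\Gamma-z)$ with $\theta(v)=\om_{zv}$. By (D3), each edge $vw$ of $\Gamma-z$ is of one of two kinds:
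\begin{itemize}
\item $r_{vw}=[v,w]$ and $\theta(v)=\theta(w)=0$;
\item $k=\F_2$, $r_{vw}=[v,w]+v^2$, $\theta(v)=0$ and $\theta(w)=1$.
\end{itemize}
In both cases $\theta^2$ and all $\xi^2+\theta\xi$ vanish on $r_{vw}$. So the cone is admissible.
\end{proof}

\subsection{Adding a torsion generator}

\begin{prop}\label{step}
Let $\mf g=\pres VR$ be Bloch-Kato. Suppose that $V=V'\oplus kp$ and
\begin{equation}\label{rem}
R=R_{V'}+kp^2+[p,Z]
\end{equation}
for some subspace $Z\subseteq V'$. If $\mf g_{V'}$ is elementary, then so is $\mf g$.
\end{prop}
\begin{proof}
We use induction on $\dim V'$. For $W\subseteq V'$ we have $R_{W\oplus kp}=R_W+kp^2+[p,Z\cap W]$. By Definition~\ref{elem}, we can write $V'=V_1\oplus\dots\oplus V_s\oplus F$ with $R_{V'}=\bigoplus R_{V_i}$, where each $V_i$ is of one of two types:
\begin{enumerate}
\item[(I)] $V_i$ contains a torsion vector that is central in $\mf g_{V_i}$;
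\item[(II)] $\dim V_i\geq2$, and there is $0\neq z_i\in V_i$ such that every plane of $V_i$ through $z_i$ is Demu\v skin.
\end{enumerate}
Put $Z_i=Z\cap V_i$.

\smallskip
\emph{Step 1: $Z\cap\bigoplus V_i=\bigoplus Z_i$.} Let $h=\sum h_i\in Z$ with $h_i\in V_i$ and, say, $h_1\neq0$. We show that $h_1\in Z$. Each non-zero $h_i$ lies in a subspace $W_i\subseteq V_i$ of one of the following kinds:
\begin{itemize}
\item the line $kh_i$, with $h_i$ torsion;
\item a Demu\v skin plane;
\item a plane $\gen{h_i,t_i}$ with $R_{W_i}=\gen{t_i^2,[t_i,h_i]}$.
\end{itemize}
Put $W_i=0$ if $h_i=0$, and $W=kp\oplus\bigoplus W_i$. By inspection of the three kinds, there is $\xi\in W^*$ with $\xi(p)=0$ such that $h_i\in\iota_\xi R_{W_i}$ for $i\geq2$, while $Y=\iota_\xi R_{W_1}$ is a complement of $kh_1$ in $W_1$. Let $\pi$ vanish on the $W_i$, with $\pi(p)=1$.

The space $\iota_{\pi+\xi}R_W$ contains $p$, $h$, $h_2,\dots,h_s$ and $Y$, and therefore $W_1$. Take $r\in R_{W_1}$ with support $W_1$. By $(\star)$, $r=\iota_\pi\Omega+\iota_\xi\Omega$ for some $\Omega\in R_W^{(3)}$. Projecting to $W_1\otimes W_1$ and using \eqref{incl} and \eqref{kur}, we get $r\in R_{Z\cap W_1}+R_Y$. But the relations supported on proper subspaces of $W_1$ span $0$ or $kt_1^2$. Hence $W_1\subseteq Z$.

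\smallskip
\emph{Step 2: if $0\neq Z_i\neq V_i$, then $Z_i$ contains a torsion vector central in $\mf g_{V_i}$.} In type (II) we can choose $0\neq h\in Z_i$ and $y\in V_i\setminus Z_i$, one of them being $z_i$. Then $p,h,y$ contradict Lemma~\ref{path}.

In type (I), let $t$ be a central torsion vector, and assume $t\notin Z_i$. Every non-zero $h\in Z_i$ is torsion, since otherwise $p,h,t$ contradict Lemma~\ref{path}. In particular the elements of $Z_i$ commute. Fix such an $h$, and suppose that $[h,y]\neq0$ for some $y\in V_i$. Then $Z\cap\gen{h,t,y}=kh$. After adding a multiple of $h$ to $y$, the space $R_{\gen{h,y}}$ is $kh^2$ or $\gen{h^2,y^2}$. So $\mf g_{\gen{p,h,t,y}}$ is the algebra of the path $p,h,t,y$ with zero weights, contrary to Proposition~\ref{red}. Thus $h$ is central.

\smallskip
\emph{Step 3.} Any complement of $\bigoplus V_i$ can serve as $F$. By Step 1 we may therefore assume that $Z=\bigoplus Z_i\oplus F'$ with $F'\subseteq F$. If every $Z_i$ is $0$ or $V_i$, then $\mf g$ is the free product of $\mf t\times\mf g_Z$, some of the $\mf g_{V_i}$, and a free algebra.

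Otherwise, say $0\neq Z_1\neq V_1$. Take $t\in Z_1$ as in Step 2, and $y\in V_1\setminus Z_1$. A non-zero $h$ in $F'$, or in some $Z_i$ with $i\geq2$, would give a path $h,p,t,y$ with zero weights, contrary to Proposition~\ref{red}. So $Z=Z_1$, and $\mf g$ is the free product of $\mf g_{V_1\oplus kp}$ and an elementary algebra. Writing $V_1=kt\oplus U$, we have $\mf g_{V_1\oplus kp}=\mf t\times\mf g_{U\oplus kp}$. This is elementary by induction.
\end{proof}

\subsection{Non-prime fields}
Throughout this subsection $k\neq\F_2$, the graph $\Gamma$ is connected and has a soft edge, and $\mf g(\Gamma)$ is Bloch-Kato.

Call a vertex $w$ \textbf{removable} if \eqref{rem} holds for some $p$ and $Z$, with $V'$ spanned by the other vertices. A vertex of $T$ lying on no soft edge is removable. A vertex $w\notin T$ is removable if it lies on a soft edge $vw$ such that
\begin{equation}\label{good}
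\text{for each neighbour $u\neq v$ of $w$, some $h_u\in u+kv$ commutes with $p_{vw}$.}
\end{equation}
Indeed, $p_{vw}^2$ and the $[p_{vw},h_u]$ are independent modulo $R_{V'}$, and their number is $\deg w=\dim R/R_{V'}$.

\begin{lem}\label{edge}
If a Demu\v skin edge $uw$ lies in no triangle, then no space $\iota_xR$ contains both $u$ and $w$. The same holds in every induced subgraph.
\end{lem}
\begin{proof}
Otherwise $r_{uw}=\iota_x\Omega$ by $(\star)$, so $1=x(u)\Omega_{uuw}+x(w)\Omega_{uww}$. In any element of $R$, the coefficient of $u\otimes u$ is the sum, over the neighbours $y$ of $u$, of $\om_{uy}$ times the coefficient of $u\otimes y$. Applied to $\iota_{w^*}\Omega$, this gives $\Omega_{uuw}=\om_{uw}\Omega_{uww}$. Likewise $\Omega_{uww}=\om_{wu}\Omega_{uuw}$. Both coefficients therefore vanish, a contradiction.
\end{proof}

\begin{prop}\label{anch}
If $T\neq\emptyset$, or if $\Gamma$ has a Demu\v skin edge, then $\Gamma$ has a removable vertex.
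\end{prop}
\begin{proof}
We may assume that every vertex of $T$ lies on a soft edge. Call an induced path $w_0,\dots,w_n$, with $n\geq1$, \emph{anchored} if its edges are soft, $w_1,\dots,w_n\notin T$, and one of the following holds:
\begin{enumerate}
\item[(i)] $w_0\in T$;
\item[(ii)] $T=\emptyset$, and it extends to an induced path $w_{-1},w_0,\dots,w_n$ in which $w_{-1}w_0$ is Demu\v skin.
\end{enumerate}
Anchored paths exist. For $T=\emptyset$ this follows from connectedness and Lemma~\ref{tri}.

We shall build linear forms $x$ on induced subgraphs one vertex at a time, writing $H$ for the space $\iota_xR$ of the subgraph. In case (i) start with $x(w_0)=1$. In case (ii) start with $x(w_{-1})=1$ and $x(w_0)=\om_{w_{-1}w_0}$. Either way $w_0\in H$. By \eqref{contr}, for every edge $yy'$,
\begin{equation}\label{prop}
y\in H\ \text{ and }\ x(y)\neq\om_{y'y}x(y')\quad\Longrightarrow\quad y'\in H.
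\end{equation}
We can thus \emph{propagate} along any path that begins with $w_0,w_1$ and avoids $w_{-1}$: we give the successive vertices non-zero values so that they all lie in $H$. Each step excludes at most one value, because $\om_{w_1w_0}\neq0$ at the first step and $x(y)\neq0$ afterwards. Recall that $|k^\times|\geq3$.

\smallskip
\emph{Claim. If $T=\emptyset$, an induced cycle with a soft edge has only soft edges.} For triangles this is Lemma~\ref{tri}. A longer counterexample contains a Demu\v skin edge $w_{-1}w_0$ followed by a soft edge $w_0w_1$. Propagate around the cycle up to the vertex $y$ preceding $w_{-1}$, requiring also that $x(y)\neq\om_{w_{-1}y}$. Then $w_{-1},w_0\in H$, contrary to Lemma~\ref{edge}.

\smallskip
Take an anchored path with $n$ maximal, and put $v=w_{n-1}$, $w=w_n$, $p=p_{vw}$. We verify \eqref{good}. Let $u\neq v$ be a neighbour of $w$, and work in the subgraph induced by $u$ and all the $w_i$. There the only neighbours of $w$ are $u$ and $v$. The edge $uw$ is not Demu\v skin. If it were, it would lie in no triangle by Lemma~\ref{tri}, and propagating along $w_0,\dots,w_n,u$ would contradict Lemma~\ref{edge}.

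Suppose that $p$ commutes with no element of $u+kv$. A vector that commutes with $p$ and does not involve $w$ can involve only neighbours of $w$. Since also $[p,v]\neq0$, the vector $p$ is isolated. Propagate up to $v$, and define $x(w)$ by $x(p)=0$. We claim that $u\in H$ for all but at most one value of $x(u)$.

This is clear if $u\in T$. Otherwise $uw$ is soft, and by maximality $u$ is adjacent to some $w_j$ with $j<n$. Take the largest such $j$. In case (i) we have $x(w_j)\neq0$. In case (ii) the Claim applies to the cycle $w_j,\dots,w_n,u$, so $j\geq0$ and $\om_{uw_j}\neq0$. In both cases \eqref{prop}, applied to the edge $w_ju$, proves our claim.

Now choose $x(u)\neq\om_{wu}x(w)$ with $u\in H$. Then $w\in H$ by \eqref{prop}, so $p\in H$. This contradicts Lemma~\ref{iso}.
\end{proof}

It remains to treat the case where $T=\emptyset$ and all edges are soft. Then $p_{vw}=w+\om_{vw}v$, and $R$ has a basis $(p_e^2)_{e\in E}$, with each $p_e$ defined up to a scalar.

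We borrow the language of gain graphs \cite{zas}. A cycle $v_1,\dots,v_m$ is \textbf{balanced} if $\prod\om_{v_iv_{i+1}}=1$, and a graph is balanced if all its cycles are. A form $x$ kills $p_{vw}$ exactly when $x(w)=\om_{vw}x(v)$. So the vectors $p_e$ of a connected graph span a hyperplane if the graph is balanced, and the whole space otherwise. Cutting along chords shows that an unbalanced graph has an unbalanced induced cycle. In a balanced triangle the three vectors $p_e$ are coplanar, so $p_{uw}^2$ is a non-zero multiple of $[p_{vu},p_{vw}]$ modulo $p_{vu}^2$ and $p_{vw}^2$.

\begin{lem}\label{coloop}
Suppose that $T=\emptyset$ and all edges are soft. In any induced subgraph, if an edge $e$ lies in no balanced triangle, then $p_e$ is not in the span of the other $p_f$. In particular, induced cycles of length $\geq4$ are unbalanced.
\end{lem}
\begin{proof}
Let $e=vw$, and let $h=\sum_{u\neq w}h_uu$ commute with $p_{vw}$. If $h_u\neq0$ with $u\neq v$, then $u$ is adjacent to both $v$ and $w$. The coefficient of $u^2$ in $[p_{vw},h]$ is then $h_u(\om_{uw}+\om_{uv}\om_{vw})$, so the triangle $u,v,w$ is balanced, which is excluded. Hence $h\in kv$, and so $h=0$. Thus $p_e$ is isolated.

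Suppose that $p_e=\sum c_fp_f$, with independent $p_f$ and non-zero $c_f$. There are at least two terms. As $k\neq\F_2$, we can choose $x$ with all $x(p_f)\neq0$ and $x(p_e)=0$. Then $\iota_xR$ contains each $p_f$, and hence $p_e$. This contradicts Lemma~\ref{iso}.
\end{proof}

\begin{prop}\label{soft}
If $T=\emptyset$ and all edges are soft, then $\Gamma$ has a removable vertex or $\mf g(\Gamma)$ is a free product of copies of $\mf t$.
\end{prop}
\begin{proof}
For a vertex $w$, let $L$ be the graph on its neighbours in which $u,v$ are joined when $u,v,w$ form a balanced triangle. If $L$ has a central vertex $v$, then \eqref{good} holds with $h_u=p_{vu}$.

If $\Gamma$ is balanced, it has no induced cycle of length $\geq4$, so $L$ is complete for some $w$. Otherwise let $C$ be an unbalanced induced cycle. If $\Gamma=C$, the $p_e$ form a basis of $V$, and $\mf g(\Gamma)$ is a free product of copies of $\mf t$. If $\Gamma\neq C$, let $w$ be a vertex farthest from $C$. Then $\Gamma-w$ is connected and unbalanced. It suffices to show that $L$ is connected and satisfies (D1).

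\smallskip
\emph{$L$ is connected.} If not, choose a minimal induced subgraph $U$ of $\Gamma-w$ that is connected, unbalanced, and meets at least two components of $L$. We apply Lemma~\ref{coloop} in $U\cup\{w\}$. For $v\in U\cap L$, the vector $p_{vw}$ lies in the span of the others, so $v$ has an $L$-neighbour in $U$. Deleting one vertex from $U$ therefore does not change which components it meets. It follows that $U$ is a cycle, since otherwise we could delete a vertex farthest from an unbalanced induced cycle of $U$.

The neighbours of $w$ on $U$, of which there are at least four, cut $U$ into arcs. At least two of these arcs are not edges of $L$. The first forms with $w$ an induced cycle that is not a balanced triangle, and so is unbalanced. An edge $e$ of the second lies in no balanced triangle. Deleting $e$ leaves a connected unbalanced graph, contrary to Lemma~\ref{coloop}.

\smallskip
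\emph{$L$ satisfies (D1).} Suppose that $u_1,\dots,u_4$ induce a copy $\Lambda$ of $P_4$ or $C_4$ in $L$. Work in the subgraph of $\Gamma$ on these vertices and $w$. The four vectors $p_{wu_i}$ span a hyperplane $W=\ker\ell$. A relation $\sum c_ep_e^2$ lies in $R_W$ if and only if $\sum c_e\ell(p_e)p_e=0$. The edges with $\ell(p_e)\neq0$ are the edges $u_iu_j$ not in $\Lambda$. They lie in the complement of $\Lambda$, which is a forest, so their vectors $p_e$ are independent and their coefficients vanish. Hence $R_W$ is spanned by the $p_{wu_i}^2$ and the brackets $[p_{wu_i},p_{wu_j}]$ along the edges of $\Lambda$. This contradicts Proposition~\ref{red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Proposition~\ref{closed} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) holds because graph Lie algebras are quadratic. Propositions~\ref{closed} and~\ref{red} give (3)$\Leftrightarrow$(4), and all the assertions about reduced graphs.

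It remains to prove (1)$\Rightarrow$(3) for $k\neq\F_2$. By induction on the number of vertices, we may assume that $\Gamma$ is connected and has a soft edge. By Propositions~\ref{anch} and~\ref{soft}, either $\mf g(\Gamma)$ is a free product of copies of $\mf t$, or there is a removable vertex $w$. In the second case $\mf g(\Gamma-w)$ is elementary by induction, and Proposition~\ref{step} applies.
\end{proof}

\subsection{The prime field}

\begin{prop}\label{subdiv}
Let $G$ be a finite simple graph with $m$ edges, and let $l\geq m+3$ be even. Form $\Gamma$ by replacing each edge of $G$ with a path of length $l$, with $T=\emptyset$ and all weights equal to $1$. Then $\mf g(\Gamma)$ is Bloch-Kato over $\F_2$. If $G$ has a cycle, then some standard subalgebra of $\mf g(\Gamma)$ is not a graph Lie algebra.
\end{prop}
\begin{proof}
Here $p_{vw}=v+w$, and the relations are the sums $r_J=\sum_{e\in J}p_e^2$ for $J\subseteq E$. Call the $m$ paths \emph{branches}. As $\Gamma$ is bipartite, there is a form $\theta$ with $\theta(p_e)=1$ for all $e$.

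Let $r_J\in R_W$, and let $P$ be a branch. Contract $r_J$ with the duals of the inner vertices of $P$. If $P\not\subseteq J$, this shows that $p_e\in W$ for all $e\in J\cap P$. If $P\subseteq J$, it shows that $W$ contains the $(l-1)$-dimensional space $D_P=\gen{p_e+p_f:e,f\in P}$. In particular, the squares $p_e^2$ with $p_e\in W$ span a subspace of codimension at most $m$ in $R_W$.

Let $x\in V^*$ and $H=\iota_xR_W$. By the above, the $p_e$ lying in $H$ span a subspace $H_0$ of codimension at most $m$ in $H$. Suppose that $r_J\in R_H$ and $P\subseteq J$. Then $\dim(D_P\cap H_0)\geq l-1-m\geq2$. The elements of $D_P$ involving no inner vertex of $P$ span at most a line. So $p_e\in H$ for some $e\in P$, and hence for all $e\in P$. We conclude that $R_H$ is spanned by the $p_e^2$ with $p_e\in H$.

Such a $p_e$ lies in $\iota_xR$, so it is a sum of vectors $p_f$ with $x(p_f)=1$. Applying $\theta$ shows that the number of terms is odd, whence $x(p_e)=1$. Thus $p_e^2=\iota_x(p_e^{\otimes3})$ with $p_e^{\otimes3}\in R_W^{(3)}$, and $(\star)$ holds.

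A cycle of $G$ gives an induced cycle $C$ of $\Gamma$, of even length $n\geq6$. The support $W$ of $r_C$ has dimension $n-2$ and lies in $\ker\theta$. For $\emptyset\neq J\subsetneq C$, the support of $r_J$ contains some $p_e$. So $R_W=\F_2r_C$. But the relations of a graph Lie algebra are spanned by tensors of rank at most $2$.
\end{proof}

\section{Dependence on the ground field}

For $\mf g=\pres VR$ and an extension $K/k$, we have $\mf g\otimes K=\pres{V\otimes K}{R\otimes K}$. We keep the notation $V$ and $R$ after extending scalars.

\begin{proof}[Proof of Theorem~\ref{C}]
(1)$\Rightarrow$(2). By Theorem~\ref{A}, the algebra $\mf g\otimes K$ fails to be Bloch-Kato exactly when $u(\mf g_W)_3\to u(\mf g\otimes K)_3$ is not injective for some $K$-subspace $W$. If $d=\dim W$, the source has dimension
\[
d^3-2d\dim(R\cap W^{\otimes2})+\dim(R_V^{(3)}\cap W^{\otimes3}).
\]
Write $W$ as the column space of a square matrix $M$. These three dimensions, and that of the image, are determined by the ranks of matrices whose entries are polynomials over $k$ in the entries of $M$. So the offending matrices are the $K$-points of finitely many locally closed $k$-subschemes of an affine space, independent of $K$. Let $X$ be their disjoint union.

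(2)$\Rightarrow$(1). Only the existence of $K$-points matters. We may thus replace $X$ by the disjoint union of a finite affine cover. Adding variables, we may assume that $X\subseteq\mathbb A^n$ is defined by equations of degree at most $2$.

Define bilinear forms $B_0,\dots,B_m$ in $y=(y_0,\dots,y_n)$ and $\eta=(\eta_0,\dots,\eta_n)$ as follows. Put $B_0=y_0\eta_0$. The others are the forms $y_i\eta_0+y_0\eta_i$ and, for each equation $f$ of $X$, a form $B$ with $B((1,z),(1,z))=f(z)$. Then $X(K)\neq\emptyset$ if and only if the system
\begin{equation}\label{sys}
B_0(y,\eta)\neq0,\qquad B_1(y,\eta)=\dots=B_m(y,\eta)=0
\end{equation}
has a solution over $K$.

For $\epsilon=1,2$, take generators $a_j^\epsilon$, $b_i^\epsilon$, $c_{il}^\epsilon$, $d_{il}^\epsilon$, where $0\leq j\leq m$, $0\leq i\leq n$ and $1\leq l\leq n+2$. With $(e_i)$ the standard basis of $k^{n+1}$, let $\mf g$ have the $2n+3$ relations
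\[
r_*=[a_0^1,a_0^2],\qquad r_i^\epsilon=\sum_{j,i'}B_j(e_i,e_{i'})[a_j^\epsilon,b_{i'}^\epsilon]+\sum_l[c_{il}^\epsilon,d_{il}^\epsilon].
\]
Over any $K$, a relation outside $Kr_*$ has rank at least $2n+4$, whereas $\dim\iota_xR\leq2n+3$. So only multiples of $r_*$ can be supported in a space $\iota_xR$. By \eqref{incl}, any $\Omega\in R_V^{(3)}$ has the form $v\otimes r_*$, and symmetry forces $v=0$. By Proposition~\ref{test}, then, $\mf g\otimes K$ fails to be Bloch-Kato exactly when some $\iota_xR$ contains the plane $P=\gen{a_0^1,a_0^2}$.

Given a solution of \eqref{sys}, let $x(b_i^\epsilon)=\eta_i$, and let $x$ vanish on the other generators. Then $\iota_x\sum_iy_ir_i^\epsilon=B_0(y,\eta)a_0^\epsilon$, so $P\subseteq\iota_xR$.

Conversely, let $P\subseteq\iota_xR$. Since $\iota_xr_*$ spans at most a line of $P$, there is $r=\sum y_i^\epsilon r_i^\epsilon$ with $0\neq\iota_xr\in P$. The coefficient of $a_j^\epsilon$ in $\iota_xr$ is $B_j(y^\epsilon,\eta^\epsilon)$, where $\eta_i^\epsilon=x(b_i^\epsilon)$. So $(y^\epsilon,\eta^\epsilon)$ solves \eqref{sys} for some $\epsilon$.

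Finally, order the generators so that the $c_{i1}^\epsilon$ are the largest and $a_0^1>a_0^2$. The leading words $c_{i1}^\epsilon d_{i1}^\epsilon$ and $a_0^1a_0^2$ do not overlap. So $u(\mf g)$ has a quadratic Gr\"obner basis and is Koszul \cite[Ch.~4]{pp}. As $R\neq0$ and $R_V^{(3)}=0$, the cohomological dimension is $2$.
\end{proof}

\begin{cor}
For every power $q$ of $2$, there is a Koszul restricted Lie $\F_2$-algebra that is Bloch-Kato exactly over the subfields of $\F_q$. Moreover, no algorithm decides whether a quadratic restricted Lie algebra over $\F_2(t)$ is Bloch-Kato.
\end{cor}
\begin{proof}
For the first assertion, take $X$ to be the curve $s(z^q+z)=1$. For the second, the construction of $\mf g$ from a system of polynomial equations is effective. By Videla's theorem \cite{videla}, no algorithm decides the solvability of such systems over $\F_2(t)$.
\end{proof}

\end{document}
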